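\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ein}{\bs{e}}
\newcommand{\m}{\bs{m}}
\newcommand{\n}{\bs{n}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bg}{\bs{g}}
\newcommand{\bz}{\bs{z}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
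\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Skyrmions of every degree and threshold minimizers in a fourth-order model of frustrated ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fourth-order energy of a planar frustrated ferromagnet in an applied field $H$. X.~Li recently obtained minimizers of degree $\pm1$ for $H>1/4$. We prove that, for every $H>1/4$, minimizers exist in every degree, the minimal energy is strictly subadditive in the degree, and minimizing sequences are precompact in $H^2$ modulo translations. The main step is to show that any two nonconstant minimizers can be arranged so that they attract. We also treat the threshold $H=1/4$, where $H^2$-coercivity fails. There the sphere constraint still gives coercivity in $L^4$, and the infimum in degree $\pm1$ is attained in the class of all finite-energy maps. Threshold skyrmions have algebraic tails: they differ from the vacuum by a function that lies in $L^p$ for all $p>2$ but is never $o(1/|x|)$. Equivariant ones exist in every degree, and none of them lies in the $H^2$ class.
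\end{abstract}

\section{Introduction and main results}

In a frustrated ferromagnet, competing exchange interactions can stabilize skyrmions without a Dzyaloshinskii--Moriya term \cite{LM,LH}. Simulations indicate that the force between two such skyrmions depends on their distance and relative orientation, and that they form bound states of higher degree \cite{LM,SW}. We prove that bound states exist in every degree at all fields above saturation, and we study the saturation field itself.

The energy of a magnetization $\m:\R^2\to\St$ in a field $H>0$ is
\[
E_H(\m)=\int_{\R^2}\Big(\frac12|\Delta\m|^2-\frac12|\nabla\m|^2+H(1-m_3)\Big)\dif x .
\]
Let $\cA$ be the class of sphere-valued maps with $\m-\ein_3\in H^2(\R^2;\R^3)$. For $q\in\Z$, let $\cA_q$ consist of those with degree
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}\m\cdot\partial_1\m\times\partial_2\m\dif x=q,
\]
and put $I_q(H)=\inf_{\cA_q}E_H$. For $H<1/4$ all these infima are $-\infty$ \cite[Theorem~1.2]{Li}. For $H\ge1/4$, the substitution $\m(x)=\n(H^{1/4}x)$, $\eps=H^{-1/2}$ gives $E_H(\m)=\sqrt H\,\cF_\eps(\n)$, where
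\begin{equation}\label{eq:F}
\cF_\eps(\n)=\frac12\norm{(\Delta+1)(\n-\ein_3)}_{L^2}^2+\Big(1-\frac\eps2\Big)\norm{\nabla\n}_{L^2}^2 .
\end{equation}
We therefore study $\hI_q(\eps)=\inf_{\cA_q}\cF_\eps$ for $0\le\eps\le2$. The value $\eps=2$ is the threshold $H=1/4$, and $\eps=0$ is the strong-field limit.

The closest earlier result is due to Li \cite[Theorem~1.1]{Li}, who proved attainment and compactness for $q=\pm1$ and $0\le\eps<2$. That proof compares an explicit trial map with a lower bound for split configurations. It does not cover higher degrees, and \cite{Li} leaves attainment at $\eps=2$ open. Topological lower bounds were found by Harland \cite{Harland}. For the three-dimensional model with $H>1/4$, Bacho and Melcher \cite{BM} obtained minimizers for infinitely many Hopf charges. Their argument uses the sublinear growth of the minimal energy, which fails in the plane. For chiral magnets, see \cite{Melcher} for unit degree and \cite{MuSS} for higher degrees on bounded domains.

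Our first theorem removes the restriction on the degree.

\begin{theorem}\label{thm:all}
Let $0\le\eps<2$.
\begin{enumerate}[(i)]
\item For every $q\in\Z$, the infimum $\hI_q(\eps)$ is attained in $\cA_q$. Moreover, let $\eps_k\to\eps$ and let $\n_k\in\cA_q$ satisfy $\cF_{\eps_k}(\n_k)-\hI_q(\eps_k)\to0$. Then there are translations $a_k$ and a minimizer $\n_*$ such that $\n_k(\cdot+a_k)-\n_*\to0$ in $H^2$ along a subsequence.
\item For all nonzero integers $q_1,q_2$,
\[
\hI_{q_1+q_2}(\eps)<\hI_{q_1}(\eps)+\hI_{q_2}(\eps).
\]
\end{enumerate}
In particular, $I_q(H)$ is attained for every $q\in\Z$ and every $H>1/4$.
\end{theorem}

The proof needs no numerical estimate and no symmetry of minimizers. Minimizers decay like $e^{-\mu|x|}$, where $\mu=\frac12\sqrt{2-\eps}$. When two of them are superposed at displacement $a$, the energy changes by a bilinear term of adjustable sign, up to an error $O(|a|^2e^{-2\mu|a|})$. If the bilinear term never dominated this error, a product of two far-field patterns would vanish identically. We exclude this by a Rellich-type theorem and a degree-preserving reflection.

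Attraction through a relative rotation is a classical idea in Skyrme models; see \cite{PSZ} for the planar case. Manton, Schroers and Singer \cite{MSS} combined it with unique continuation to prove that Skyrme solitons attract when the orders of their leading multipoles differ by at most two. In our model all nonconstant minimizers have the same exponential decay rate, and no such restriction arises.

At the threshold, $\cF_2$ does not control the $L^2$ norm. We therefore use the full finite-energy class
\[
\cX=\big\{\n\in H^2_{\rm loc}(\R^2;\St):\ (\Delta+1)(\n-\ein_3)\in L^2(\R^2)\big\}\supset\cA .
\]
No condition is imposed at infinity. We will see that every $\n\in\cX$ tends to $\ein_3$ and satisfies $\n-\ein_3\in L^4$. Hence $\cX$ splits into classes $\cX_q$ of degree $q$.

\begin{theorem}\label{thm:endpoint}
The following statements hold.
\begin{enumerate}[(i)]
\item $\inf_{\cX_q}\cF_2=\hI_q(2)$ for every $q\in\Z$.
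\item For $q=\pm1$, this infimum is attained in $\cX_q$. Let $\eps_k\le2$ tend to $2$, and let $\n_k\in\cX_q$ satisfy $\cF_{\eps_k}(\n_k)-\hI_q(\eps_k)\to0$. Then, up to translations and a subsequence, there is a minimizer $\n_*$ such that $\n_k-\n_*\to0$ in $L^4\cap L^\infty$ and $(\Delta+1)(\n_k-\n_*)\to0$ in $L^2$.
\item Every $q\neq0$ is a finite sum of nonzero degrees $q_j$ such that $\hI_q(2)=\sum_j\hI_{q_j}(2)$ and each $\hI_{q_j}(2)$ is attained in $\cX_{q_j}$.
\item For every $q$, as $H\downarrow1/4$,
\[
0\le I_q(H)-I_q(1/4)\le C_q\,(H-1/4)\,|\log(H-1/4)| .
\]
\end{enumerate}
\end{theorem}

The next theorem shows how close threshold skyrmions come to lying in $\cA$. We write $A_R=\{R<|x|<2R\}$. A map is \emph{equivariant} if, in polar coordinates, $n_3$ is radial and $n_1+in_2=V(r)e^{i\ell\varphi}$ for some $\ell\in\Z$ and some complex-valued $V$.

\begin{theorem}\label{thm:tail}
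Let $\n\in\cX$ be a nonconstant critical point of $\cF_2$, and let $\bu=\n-\ein_3$.
\begin{enumerate}[(i)]
\item $\sup_{R\ge1}\int_{A_R}|\bu|^2\dif x<\infty$, and $\bu\in W^{j,p}(\R^2)$ for all $j\ge0$ and $p>2$.
\item $\displaystyle\limsup_{|x|\to\infty}|x|\,|\bu(x)|>0$ and $\displaystyle\limsup_{R\to\infty}R^{1/2}\int_{A_R}|\bu|^2\dif x>0$.
\item If $\n$ is equivariant, then $|\bu(x)|\le C/|x|$ and $\n\notin\cA$.
\end{enumerate}
Furthermore, for every $q\ne0$, the infima of $\cF_2$ over the equivariant maps in $\cA_q$ and in $\cX_q$ coincide. The second is attained by a critical point, and the first is not attained.
\end{theorem}

\begin{remark}
Two questions at $H=1/4$ remain open. We do not exclude that a non-equivariant minimizer belongs to $\cA$, although Theorem~\ref{thm:tail}(ii) forces its tail to decay slowly. We also do not decide whether the unrestricted infimum is attained in $\cX_q$ when $|q|\ge2$.
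\end{remark}

Section~\ref{sec:cc} decomposes minimizing sequences for all $0\le\eps\le2$. Section~\ref{sec:binding} proves the binding inequality and Theorem~\ref{thm:all}, and extends the strong-field expansion of \cite{Li} to all degrees. Section~\ref{sec:threshold} contains the proofs of Theorems~\ref{thm:endpoint} and~\ref{thm:tail}.

\section{Concentration-compactness up to the threshold}\label{sec:cc}

To a map $\n\in\cX$ we associate
\[
\bu=\n-\ein_3,\qquad v=n_1+in_2,\qquad w=1-n_3=\tfrac12|\bu|^2,
\]
\[
\bg=(\Delta+1)\bu,\qquad T(R)=\int_{|x|>R}|\bg|^2\dif x .
\]
These quantities inherit any index carried by $\n$. We write $B_R(x)$ for open disks and $B_R=B_R(0)$. We fix a smooth radial $\chi:\R^2\to[0,1]$ equal to $1$ on $B_1$ and to $0$ outside $B_2$, and put $\chi_R=\chi(\cdot/R)$.

Formula \eqref{eq:F} defines $\cF_\eps:\cX\to[0,\infty]$, the second term being omitted if $\eps=2$. For $\eps<2$, finite energy is equivalent to $\n\in\cA$. Indeed, if $\bg,\nabla\bu\in L^2$, then $\bu=\bg-\operatorname{div}\nabla\bu\in H^{-1}$. Hence $\bu\in H^1$ and $\Delta\bu=\bg-\bu\in L^2$. On $\cA$ we have $\cF_\eps(\n)=\frac12\mathcal B(\bu,\bu)$, where $\mathcal B$ is the bilinear form of
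\[
L=\Delta^2+\eps\Delta+1 .
\]
The symbol $P(\xi)=|\xi|^4-\eps|\xi|^2+1$ is positive for $\eps<2$, so $\mathcal B$ is then coercive on $H^2$.

\subsection{Nonlinear coercivity and truncation}

We use the circle-mean estimate of \cite[Lemma~2.4]{Li}. Its proof is linear and local, so it applies to every $\phi\in H^2_{\rm loc}(\R^2)$:
\begin{equation}\label{eq:mean}
\Big|\frac1{2\pi r}\int_{\partial B_r(x)}\phi\dif s-J_0(r)\phi(x)\Big|^2\le\frac{1-J_0(r)^2}{4\pi}\int_{B_r(x)}|(\Delta+1)\phi|^2\dif y .
\end{equation}
Let $r_*<4$ be the first positive zero of the Bessel function $J_1$. Set $\alpha=-J_0(r_*)\in(0,1)$ and $b_*=8\pi\alpha^2/(1-\alpha^2)$. In \cite{Li}, the estimate \eqref{eq:mean} is applied at a preimage of the south pole. Applying it to $w\ge0$ at every point gives coercivity.

\begin{lemma}\label{la:coercive}
Let $\n\in\cX$ and $\gamma(x)=\int_{B_6(x)}|\bg|^2\dif y$. For every $x\in\R^2$,
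\begin{gather}
w(x)^2\le\frac2{b_*}\int_{B_4(x)}|\bg|^2\dif y,\label{eq:point}\\
\norm{w}_{H^2(B_1(x))}^2\le C\gamma(x),\qquad
\norm{\bu}_{H^2(B_1(x))}^2\le C\big(\gamma(x)+\gamma(x)^{1/2}\big),\label{eq:local}
\end{gather}
with an absolute constant $C$. In particular, $\bu\in L^4$ and $\bu(x)\to0$ as $|x|\to\infty$. For all large $R$,
\begin{equation}\label{eq:annulus}
\norm{w}_{H^2(\R^2\setminus B_R)}^2\le C\,T(R/2),\qquad
\norm{\bu}_{H^2(A_R)}^2\le CR\,T(R/2)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=w$ and $r=r_*$ in \eqref{eq:mean}. The circle mean of $w$ is nonnegative, so the left side is at least $\alpha^2w(x)^2$. This is \eqref{eq:point}.

It follows that $|\bu|^2=2w\le C\gamma(x)^{1/2}$ on $B_2(x)$. The interior $H^2$ estimate for $\Delta+1$ now gives \eqref{eq:local}. To obtain \eqref{eq:annulus}, integrate \eqref{eq:local} over the points $x$ within distance one of the region concerned. Use $\int_{|x|>R-1}\gamma\dif x\le CT(R-7)$, and estimate the integral of $\gamma^{1/2}$ by the Cauchy--Schwarz inequality.
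\end{proof}

Every $\n\in\cX$ thus extends continuously to $\R^2\cup\{\infty\}$ and has a degree. Fix a smooth two-form $\sigma$ on $\St$ with integral one, supported in the open southern hemisphere. Then
\begin{equation}\label{eq:degree}
Q(\n)=\int_{\R^2}\n^*\sigma ,
\end{equation}
and the integrand vanishes where $w\le1$. A map of nonzero degree takes the value $-\ein_3$. Taking $w(x)=2$ in \eqref{eq:point}, we recover the bound of \cite[Lemma~2.5]{Li}, now on $\cX$:
\begin{equation}\label{eq:barrier}
\cF_\eps(\n)\ge b_*\qquad\text{if }Q(\n)\ne0 .
\end{equation}

\begin{lemma}\label{la:truncate}
Let $\n\in\cX_q$. For all large $R$ there is $\n^R\in\cA_q$, equal to $\n$ on $B_R$ and to $\ein_3$ outside $B_{2R}$, such that
\begin{gather*}
\norm{\bg^R}_{L^2(A_R)}^2\le C\big(T(R/2)+R^{-1}T(R/2)^{1/2}\big),\\
\norm{\nabla\n^R}_{L^2(A_R)}\le C\norm{\bu}_{H^1(A_R)} .
\end{gather*}
If $\n$ is equivariant, so is $\n^R$.
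\end{lemma}

\begin{proof}
Let $R$ be so large that $|\bu|\le1/4$ outside $B_{R/2}$. In this region $w=\Psi(v)$, where $\Psi(z)=1-\sqrt{1-|z|^2}$. Define $\n^R$ there by $v^R=\chi_Rv$ and $w^R=\Psi(v^R)$. The degree is unchanged by \eqref{eq:degree}. The gradient bound follows from the chain rule, and equivariance is preserved because $\chi$ is radial.

On $A_R$ we have
\[
|(\Delta+1)v^R|\le|\bg|+CR^{-1}(|v|+|\nabla v|),
\]
and \eqref{eq:annulus} gives the required $L^2$ bound for this component. Next, $\Psi$ vanishes to second order at $0$, and $H^2(B_1)$ embeds in $L^\infty\cap W^{1,4}$. Hence, for $x$ within distance one of $A_R$,
\[
\norm{w^R}_{H^2(B_1(x))}\le C\norm{v}_{H^2(B_1(x))}^2\le C\gamma(x)^{1/2}.
\]
Squaring and integrating in $x$ gives $\norm{w^R}_{H^2(A_R)}^2\le CT(R/2)$.
\end{proof}

It follows that $\cF_\eps(\n^R)\to\cF_\eps(\n)$ whenever $\cF_\eps(\n)<\infty$. Placing two truncated maps far apart, we obtain, for $0\le\eps\le2$,
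\begin{equation}\label{eq:subadd}
\inf_{\cX_q}\cF_\eps=\hI_q(\eps),\qquad
\hI_{q_1+q_2}(\eps)\le\hI_{q_1}(\eps)+\hI_{q_2}(\eps).
\end{equation}

\subsection{Decomposition into minimizers}

The following proposition is a form of concentration-compactness \cite{Lions}; compare the splitting results in \cite{LY,Li,BM}. We follow only the part of the map in the southern hemisphere, which is what allows $\eps=2$.

\begin{proposition}\label{prop:decomp}
Let $\eps_k\to\eps$ in $[0,2]$, let $q\ne0$, and let $\n_k\in\cX_q$ satisfy $\cF_{\eps_k}(\n_k)-\hI_q(\eps_k)\to0$. Along a subsequence, there are $J\ge1$, nonzero integers $q_1,\dots,q_J$, and minimizers $\n^j$ of $\cF_\eps$ in $\cX_{q_j}$ such that
\[
q=\sum_{j=1}^Jq_j,\qquad \hI_q(\eps)=\sum_{j=1}^J\hI_{q_j}(\eps).
\]
If $J=1$, then after translations $\bg_k\to\bg^1$ in $L^2$ and $\bu_k\to\bu^1$ in $L^4\cap L^\infty$. If in addition $\eps<2$, then $\bu_k\to\bu^1$ in $H^2$.
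\end{proposition}

\begin{proof}
Testing with fixed maps in $\cA_q$ gives $\limsup_k\hI_q(\eps_k)\le\hI_q(\eps)$. In particular, $(\bg_k)$ is bounded in $L^2$.

The set $\Sigma_k=\{w_k\ge1\}$ is nonempty because $q\ne0$. By \eqref{eq:point}, a disk of radius $4$ centered in $\Sigma_k$ contributes at least $b_*/2$ to $\norm{\bg_k}_{L^2}^2$. A maximal $8$-separated subset of $\Sigma_k$ therefore has bounded cardinality. Pass to a subsequence along which this cardinality is constant and each mutual distance is either bounded or tends to infinity. Keeping one point from each cluster, we obtain $a_k^1,\dots,a_k^J\in\Sigma_k$ and $R_1>0$ with
\[
\Sigma_k\subset\bigcup_{j}B_{R_1}(a_k^j),\qquad |a_k^i-a_k^j|\to\infty\quad(i\ne j).
\]

By \eqref{eq:local}, we may assume that $\n_k(\cdot+a_k^j)\to\n^j$ weakly in $H^2_{\rm loc}$, strongly in $H^1_{\rm loc}$ and locally uniformly. Lower semicontinuity on disjoint large disks gives $\n^j\in\cX$ and
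\[
\sum_j\cF_\eps(\n^j)\le\liminf_k\cF_{\eps_k}(\n_k).
\]
We have $w^j(0)\ge1$, and $w^j\le1$ outside $B_{R_1}$. Passing to the limit in \eqref{eq:degree} thus gives $q=\sum_jq_j$, where $q_j=Q(\n^j)$. By \eqref{eq:subadd},
\[
\hI_q(\eps)\le\sum_j\hI_{q_j}(\eps)\le\sum_j\cF_\eps(\n^j)\le\liminf_k\cF_{\eps_k}(\n_k)\le\limsup_k\cF_{\eps_k}(\n_k)\le\hI_q(\eps).
\]
Equality holds throughout, so each $\n^j$ is a minimizer. Since $w^j(0)\ge1$, \eqref{eq:point} gives $\cF_\eps(\n^j)>0=\hI_0(\eps)$. Hence $q_j\neq0$.

Suppose that $J=1$, and translate so that $a_k^1=0$. The pairs $(\bg_k,\sqrt{2-\eps_k}\,\nabla\bu_k)$ converge weakly in $L^2$, and their norms converge to the norm of the limit. They therefore converge strongly. By \eqref{eq:point}, the tails of $\bu_k$ are then uniformly small in $L^4\cap L^\infty$, which gives convergence in this space. For $\eps<2$ we obtain $\mathcal B(\bu_k-\bu^1,\bu_k-\bu^1)\to0$, hence convergence in $H^2$.
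\end{proof}

\section{Existence via far-field binding}\label{sec:binding}

By Proposition~\ref{prop:decomp}, it suffices to prove the strict inequality in Theorem~\ref{thm:all}(ii) when both infima on the right are attained. We first describe the tail of one minimizer and then compute the interaction of two.

\subsection{Regularity and exponential decay}

We call $\n\in\cX$ a \emph{critical point} of $\cF_\eps$ if $\mathcal B(\bu,\bs Z)=0$ for every compactly supported $\bs Z\in H^2$ with $\bs Z\cdot\n=0$. Minimizers are critical points, as one sees from the variations $(\n+t\bs Z)/|\n+t\bs Z|$.

\begin{lemma}\label{la:regular}
Let $0\le\eps\le2$, and let $\n\in\cX$ be a critical point. Then $\n$ is real analytic, each of its derivatives is bounded, and
\begin{equation}\label{eq:EL}
L\bu=\lambda\n,\qquad
\lambda=-4\nabla\bu\cdot\nabla\Delta\bu-|\Delta\bu|^2-2|D^2\bu|^2-\eps|\nabla\bu|^2+\tfrac12|\bu|^2 .
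\end{equation}
There is $R_0\ge1$ such that, for $|x|\ge R_0$, $0<\rho\le1$ and $j\ge0$,
\begin{equation}\label{eq:interior}
|D^j\bu(x)|\le C_j\rho^{-j-1}\norm{v}_{L^2(B_\rho(x))},\qquad
|\lambda(x)|\le C\rho^{-6}\sup_{B_\rho(x)}|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\bs Z=\bs\phi-\psi\n$, where $\bs\phi\in C_c^\infty$ and $\psi=\n\cdot\bs\phi$. Since $\n\cdot\Delta\n=-|\nabla\n|^2$,
\[
\Delta\n\cdot\Delta(\psi\n)=\psi|\Delta\n|^2+2\,\partial_i\psi\,\partial_i\n\cdot\Delta\n-|\nabla\n|^2\Delta\psi .
\]
Integrating the last term by parts, we find $\Delta^2\n=F_0+\operatorname{div}F_1$, where
\[
|F_0|\le C(1+|D^2\n|^2+|\nabla\n|^4),\qquad |F_1|\le C(1+|D^2\n|)|\nabla\n| .
\]
By \eqref{eq:local}, $F_0$ is bounded in $L^1$ and $F_1$ is bounded in $L^p$, uniformly on unit disks, for every $1<p<2$. In two dimensions $L^1$ embeds locally in $W^{-1,p}$. Elliptic regularity therefore gives uniform local $W^{3,p}$ bounds for $\n$.

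Now $F_0+\operatorname{div}F_1\in L^p_{\rm loc}$, so $\n\in W^{4,p}_{\rm loc}$ and $L\bu=(\n\cdot L\bu)\n$. The identity $\Delta^2|\n|^2=0$ gives the formula for $\lambda$. As $\lambda$ contains at most three derivatives, iteration bounds all derivatives uniformly. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}, and this applies to \eqref{eq:EL}.

Finally, $v$ solves the linear equation $Lv=\lambda v$, whose coefficients have bounded derivatives of all orders. Rescaled interior estimates give the first bound in \eqref{eq:interior} for $v$. It extends to $\bu$ because $w=\Psi(v)$ and $|v|\le1/4$ for large $|x|$. The second bound follows because $\lambda$ is a quadratic form in $\bu,\dots,D^3\bu$.
\end{proof}

For the rest of this section we fix $0\le\eps<2$. Let $\kappa=e^{i\vartheta}$, where $\vartheta\in(0,\pi/4]$ and $\cos2\vartheta=\eps/2$. Then
\[
P(\zeta)=(\zeta\cdot\zeta-\kappa^2)(\zeta\cdot\zeta-\bar\kappa^2),\qquad \mu=\Im\kappa=\tfrac12\sqrt{2-\eps}>0,
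\]
where the dot product on $\C^2$ is bilinear. For a critical point $\n$, we call
\[
f=Lv=\lambda v
\]
its \emph{source}.

\begin{lemma}\label{la:decay}
Every critical point $\n\in\cA$ satisfies
\[
|D^j\bu(x)|\le C_je^{-\mu|x|},\qquad |\lambda(x)|\le Ce^{-2\mu|x|},\qquad |f(x)|\le Ce^{-3\mu|x|}.
\]
\end{lemma}

\begin{proof}
We have $v=G*f$, where $\widehat G=1/P$. The kernel $G$ is bounded because $1/P\in L^1$. By partial fractions it is a multiple of $\Im K_0(-i\kappa|x|)$, with $K_0$ the modified Bessel function. Thus $|G(x)|\le Ce^{-\mu|x|}$.

Let $\omega_N(x)=\exp(\frac\mu2\min\{|x|,N\})$, so that $\omega_N(x)\le e^{\mu|x-y|/2}\omega_N(y)$. Since $\lambda\to0$ at infinity by \eqref{eq:interior},
\[
\norm{\omega_Nv}_{L^\infty}\le C\norm{\omega_N\lambda v}_{L^\infty}\le\tfrac12\norm{\omega_Nv}_{L^\infty}+C',
\]
with $C'$ independent of $N$. Hence $|v|\le Ce^{-\mu|x|/2}$, and \eqref{eq:interior} gives $|f|\le Ce^{-3\mu|x|/2}$. Convolving once more with $G$ gives $|v|\le Ce^{-\mu|x|}$. The remaining bounds follow from \eqref{eq:interior}.
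\end{proof}

\subsection{Nonvanishing of the far field}

Write $\cT_s=\{\zeta\in\C^2:|\Im\zeta|<s\}$ and $\widehat f(\zeta)=\int f(x)e^{-ix\cdot\zeta}\dif x$. By Lemma~\ref{la:decay}, $\widehat f$ is holomorphic in $\cT_{3\mu}$. The complex zero set of $P$ consists of the two disjoint curves
\[
\zeta_+(t)=\kappa(\cos t,\sin t),\qquad \zeta_-(t)=\bar\kappa(\cos t,\sin t),\qquad t\in\C,
\]
and $\nabla P\ne0$ on them. From $|\zeta_\pm|^2=\cosh(2\Im t)$ and $\Re(\zeta_\pm\cdot\zeta_\pm)=\eps/2$ we obtain
\begin{equation}\label{eq:strip}
|\Im\zeta_\pm(t)|^2=\mu^2+\sinh^2(\Im t).
\end{equation}
We define the \emph{far-field patterns} of $\n$ by
\[
\Phi_\pm(t)=\widehat f(\zeta_\pm(t)),\qquad t\in\R .
\]
They are real-analytic functions of $t$.

The next result is a nonlinear version of Rellich's uniqueness theorem. Its proof iterates the classical Paley--Wiener division argument; see \cite[Section~7.3]{Hormander}.

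\begin{proposition}\label{prop:farfield}
If a critical point $\n\in\cA$ has $\Phi_+\equiv\Phi_-\equiv0$, then $\n\equiv\ein_3$.
\end{proposition}

\begin{proof}
Suppose that, for some $\tau\ge\mu$ and $R\ge R_0$,
\begin{equation}\label{eq:induct}
|v(x)|\le e^{-\tau(|x|-R)}\qquad\text{for all }x\in\R^2 .
\end{equation}
By Lemma~\ref{la:decay}, this holds for $\tau=\mu$ and some $R$. We claim that \eqref{eq:induct} implies the same estimate with $(\tau,R)$ replaced by
\[
\big(2\tau,\ R(1+C_1\tau^{-1/2})\big).
\]
Here and below, constants may depend on $\n$ and $\eps$, but not on $\tau$ or $R$.

By \eqref{eq:interior} with $\rho=\min\{1,1/\tau\}$, we have $|f(x)|\le C\tau^6e^{-3\tau(|x|-R)}$ for $|x|\ge R$. Also, $f$ is bounded. Hence $\widehat f$ is holomorphic in $\cT_{3\tau}$, and
\[
|\widehat f(\zeta)|\le C\tau^6R^2e^{R|\Im\zeta|}\qquad\text{for }|\Im\zeta|\le5\tau/2 .
\]
By \eqref{eq:strip}, the set of $t$ with $\zeta_\pm(t)\in\cT_{3\tau}$ is a strip around the real axis. The identity theorem shows that $\widehat f$ vanishes at all zeros of $P$ in $\cT_{3\tau}$. These zeros are simple, so $U=\widehat f/P$ is holomorphic in $\cT_{3\tau}$. On $\R^2$ it equals $\widehat v$.

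To estimate $U$, factor the monic polynomial $s\mapsto P(\zeta_1+s,\zeta_2)$ as $\prod_{j=1}^4(s-s_j)$. On the circle $|s|=\rho$ we have $|s-s_j|=|\rho-\bar s_js/\rho|$. The maximum principle, applied to $U(\zeta_1+s,\zeta_2)\prod_j(\rho-\bar s_js/\rho)$ with $\rho=\mu/2$, gives
\[
|U(\zeta)|\le(2/\mu)^4\max_{|s|=\mu/2}|\widehat f(\zeta_1+s,\zeta_2)|\qquad\text{for }|\Im\zeta|\le2\tau .
\]
Moreover, $|P(\xi+i\eta)|\ge|\xi|^4/2$ when $|\eta|\le2\tau$ and $|\xi|\ge C\tau$. Combining these bounds,
\[
|U(\xi+i\eta)|\le C\tau^{10}R^2e^{(2\tau+\mu/2)R}(1+|\xi|)^{-4}\qquad\text{for }|\eta|\le2\tau .
\]
Shifting the Fourier inversion integral to $\eta=2\tau x/|x|$ yields
\[
|v(x)|\le C\tau^{10}R^2e^{\mu R/2}e^{-2\tau(|x|-R)} .
\]
The logarithm of the prefactor is at most $2C_1R\tau^{1/2}$ for a suitable $C_1$. This proves the claim.

We iterate with $\tau=2^k\mu$. Since $\prod_k(1+C_1(2^k\mu)^{-1/2})<\infty$, the radii remain bounded. Thus $v$ has compact support, and $\n=\ein_3$ outside a disk. By analyticity, $\n\equiv\ein_3$.
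\end{proof}

\subsection{The interaction energy}

\begin{lemma}\label{la:interaction}
Let $\n^1,\n^2\in\cA$ be critical points of degrees $q_1,q_2$, and set
\[
W(a)=\int_{\R^2}f^1(x)\,\overline{v^2(x-a)}\dif x .
\]
For all large $|a|$ and all $\theta\in\R$ there is $\n^\#\in\cA_{q_1+q_2}$ such that
\[
\cF_\eps(\n^\#)=\cF_\eps(\n^1)+\cF_\eps(\n^2)-\Re\big(e^{-i\theta}W(a)\big)+O\big(|a|^2e^{-2\mu|a|}\big),
\]
uniformly in $\theta$ and in the direction of $a$.
\end{lemma}

\begin{proof}
Write $\n=\n^1$. Let $\tilde\n$ be the map $\n^2(\cdot-a)$, rotated about $\ein_3$ by the angle $\theta$. Thus $\tilde v=e^{i\theta}v^2(\cdot-a)$. Put
\[
\bs N=\ein_3+\bu+\tilde\bu,\qquad s=\bu\cdot\tilde\bu,\qquad d(x)=e^{-\mu(|x|+|x-a|)}.
\]
Then $d\le e^{-\mu|a|}$ and $\int d^2\dif x=O(\delta_a)$, where $\delta_a=|a|^2e^{-2\mu|a|}$. By Lemma~\ref{la:decay}, $|D^js|\le Cd$ for $j\le2$.

The constraints $|\n|=|\tilde\n|=1$ give $|\bs N|^2=1+2s$. For large $|a|$ we may therefore define $\n^\#=\bs N/|\bs N|\in\cA$. The correction $\bz=\n^\#-\bs N$ satisfies
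\[
\bz=-s\bs N+O(d^2),\qquad |D^j\bz|\le Cd\quad(j\le2).
\]
In particular, $\mathcal B(\bz,\bz)=O(\delta_a)$.

For a large fixed $R$, the third component of $\n^\#$ is positive outside $B_R\cup B_R(a)$. As $|a|\to\infty$, the map $\n^\#$ becomes $C^1$-close to $\n$ on $B_R$ and to $\tilde\n$ on $B_R(a)$. By \eqref{eq:degree} and the integrality of the degree, $Q(\n^\#)=q_1+q_2$ for large $|a|$.

Next, $\n\cdot\tilde\bu=s-\frac12|\tilde\bu|^2$ and $\n\cdot\bs N=1+\n\cdot\tilde\bu$. Since $|\lambda|\le Ce^{-2\mu|x|}$ and $|\tilde\bu|\le Ce^{-\mu|x-a|}$, we obtain
\[
\lambda\,\n\cdot\tilde\bu=\lambda s+O(d^2),\qquad \lambda\,\n\cdot\bz=-\lambda s+O(d^2).
\]
By \eqref{eq:EL}, it follows that
\[
\mathcal B(\bu,\tilde\bu)=\int_{\R^2}\lambda s\dif x+O(\delta_a),\qquad \mathcal B(\bu,\tilde\bu+\bz)=O(\delta_a).
\]
By symmetry, $\mathcal B(\tilde\bu,\bu+\bz)=O(\delta_a)$. Expanding the quadratic form gives
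\begin{align*}
\cF_\eps(\n^\#)-\cF_\eps(\n)-\cF_\eps(\tilde\n)
&=\mathcal B(\bu,\tilde\bu+\bz)+\mathcal B(\tilde\bu,\bu+\bz)-\mathcal B(\bu,\tilde\bu)+\tfrac12\mathcal B(\bz,\bz)\\
&=-\int_{\R^2}\lambda s\dif x+O(\delta_a).
\end{align*}
Finally, $\lambda s=\Re(f\bar{\tilde v})+\lambda w\tilde w$, and the last term is $O(d^2)$.
\end{proof}

\begin{proposition}\label{prop:binding}
If $q_1,q_2\ne0$ and both $\hI_{q_1}(\eps)$ and $\hI_{q_2}(\eps)$ are attained, then
\[
\hI_{q_1+q_2}(\eps)<\hI_{q_1}(\eps)+\hI_{q_2}(\eps).
\]
\end{proposition}

\begin{proof}
Consider the transformation
\[
\n(x_1,x_2)\longmapsto(n_1,-n_2,n_3)(x_1,-x_2).
\]
It preserves the energy. It also preserves the degree, because it reverses the orientation of both the domain and the target. It replaces the source by $\overline{f(x_1,-x_2)}$, and hence replaces $\Phi_\pm(t)$ by $\overline{\Phi_\mp(\pi-t)}$. By Proposition~\ref{prop:farfield}, we can therefore choose minimizers $\n^1\in\cA_{q_1}$ and $\n^2\in\cA_{q_2}$ with
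\begin{equation}\label{eq:choice}
\Phi_+^1\not\equiv0,\qquad \Phi_-^2\not\equiv0 .
\end{equation}

Suppose that the strict inequality fails. Lemma~\ref{la:interaction}, with $\theta=\arg W(a)$, then gives $|W(a)|\le C|a|^2e^{-2\mu|a|}$ for all large $|a|$. Since $W$ is bounded, $\widehat W$ is holomorphic in $\cT_{2\mu}$.

On $\R^2$ we have $\widehat W=\widehat{f^1}\,\overline{\widehat{v^2}}$ and $P\,\widehat{v^2}=\widehat{f^2}$. By analytic continuation,
\[
P(\zeta)\,\widehat W(\zeta)=\widehat{f^1}(\zeta)\,\overline{\widehat{f^2}(\bar\zeta)}\qquad\text{for }\zeta\in\cT_{2\mu}.
\]
For real $t$, the point $\zeta_+(t)$ is a zero of $P$ in $\cT_{2\mu}$, and its conjugate is $\zeta_-(t)$. Thus $\Phi^1_+(t)\,\overline{\Phi^2_-(t)}=0$ for all $t\in\R$. Both factors are real analytic, so this contradicts \eqref{eq:choice}.
\end{proof}

\subsection{Compactness and attainment}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
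For $q=0$, part (i) follows from coercivity, with $\n_*\equiv\ein_3$. For $q\ne0$, apply Proposition~\ref{prop:decomp}. If $J\ge2$, then \eqref{eq:subadd} and Proposition~\ref{prop:binding} give
\[
\hI_q(\eps)\le\hI_{q_1+q_2}(\eps)+\sum_{j\ge3}\hI_{q_j}(\eps)<\sum_{j\ge1}\hI_{q_j}(\eps)=\hI_q(\eps),
\]
which is impossible. Hence $J=1$, and (i) follows. All the infima are now known to be attained, so Proposition~\ref{prop:binding} gives (ii).
\end{proof}

With compactness available, the selection argument of \cite[Section~4.2]{Li} applies in every degree. Let $D(\n)=\frac12\norm{\nabla\n}_{L^2}^2$.

\begin{corollary}
For every $q\in\Z$, the functional $D$ has a maximum $D_q$ on the set of minimizers of $\cF_0$ in $\cA_q$, and
\[
I_q(H)=\sqrt H\,\hI_q(0)-D_q+o(1)\qquad\text{as }H\to\infty .
\]
\end{corollary}

\begin{proof}
The maximum exists by Theorem~\ref{thm:all}(i). Let $\n_\eps$ minimize $\cF_\eps=\cF_0-\eps D$ in $\cA_q$. Then
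\[
\hI_q(0)-\eps D(\n_\eps)\le\hI_q(\eps)\le\hI_q(0)-\eps D_q .
\]
By Theorem~\ref{thm:all}(i), $\limsup_{\eps\downarrow0}D(\n_\eps)\le D_q$. Hence $\hI_q(\eps)=\hI_q(0)-\eps D_q+o(\eps)$. Multiply by $\sqrt H=1/\eps$.
\end{proof}

\section{The threshold field}\label{sec:threshold}

We now take $\eps=2$. For a critical point $\n\in\cX$ we write $h=(\Delta+1)v$. Then
\[
(\Delta+1)h=\lambda v,\qquad |\bg|^2=|h|^2+|(\Delta+1)w|^2 .
\]
We first bound the tail from above, which completes the existence theory. We then show that the tail cannot decay too fast.

\subsection{Upper bounds and attainment}

\begin{proposition}\label{prop:upper}
Every critical point $\n\in\cX$ of $\cF_2$ satisfies
\[
T(R)=O(R^{-2}),\qquad \norm{\bu}_{H^2(A_R)}=O(1)\qquad\text{as }R\to\infty .
\]
If $\norm{\bu}_{H^1(A_R)}^2=o(R^{-s})$ for some $s\in[0,1/2]$, then $T(R)=o(R^{-2-s})$.
\end{proposition}

\begin{proof}
For large $|x|$, the field
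\[
\bs Z=\big(v,\,-|v|^2/n_3\big)=\big(v,\,-2w-w^2/n_3\big)
\]
is orthogonal to $\n$. Testing the equation with $\eta\bs Z$, where $\eta=(1-\chi_R)\chi_S$ and $S>2R$, gives
\begin{align*}
\int\eta\big(|h|^2+2|(\Delta+1)w|^2\big)\dif x
&\le C\int|\bg|\big(|\nabla\eta||\nabla\bu|+|\Delta\eta||\bu|\big)\dif x\\
&\quad+\int|\bg|\,\big|(\Delta+1)(\eta w^2/n_3)\big|\dif x .
\end{align*}
By \eqref{eq:annulus}, the contribution of $A_S$ to the first integral on the right tends to zero as $S\to\infty$. By \eqref{eq:interior}, $w$ and $\nabla w$ tend to zero at infinity. Hence, as $R\to\infty$ and uniformly in $S$,
\[
\norm{(\Delta+1)(\eta w^2/n_3)}_{L^2}\le o(1)\norm{w}_{H^2(\R^2\setminus B_R)}\le o(1)\,T(R/2)^{1/2}.
\]
We let $S\to\infty$ and apply Young's inequality. For large $R$ this gives
\begin{equation}\label{eq:cacc}
T(2R)\le\tfrac1{100}T(R/2)+CR^{-2}\norm{\bu}_{H^1(A_R)}^2 .
\end{equation}

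By \eqref{eq:annulus} and Young's inequality again, $T(2R)\le\frac1{50}T(R/2)+CR^{-2}$. Since $4^2<50$, iteration shows that $R^2T(R)$ is bounded. The bound for $\norm{\bu}_{H^2(A_R)}$ then follows from \eqref{eq:annulus}. The last assertion follows by iterating \eqref{eq:cacc}, because $4^{2+s}<100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Part (i) is contained in \eqref{eq:subadd}, and part (iii) in Proposition~\ref{prop:decomp}.

For (ii) we use the trial-map bound
\[
\hI_{\pm1}(2)<2b_*,
\]
which is \cite[Proposition~2.6]{Li} at $\eps=2$. By \eqref{eq:barrier}, each profile in Proposition~\ref{prop:decomp} has energy at least $b_*$. Hence $J=1$, which gives attainment and the stated convergence.

For (iv), the lower bound holds because $E_H$ is nondecreasing in $H$. For the upper bound, let $q\neq0$ and let $\n^j$ be the minimizers in (iii). Lemma~\ref{la:truncate} and Proposition~\ref{prop:upper} give, for large $R$,
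\[
\hI_{q_j}(\eps)\le\cF_\eps\big((\n^j)^R\big)\le\hI_{q_j}(2)+CR^{-2}+C(2-\eps)\log R .
\]
Choose $R=(2-\eps)^{-1/2}$, sum over $j$ using \eqref{eq:subadd}, and recall that $I_q(H)=\sqrt H\,\hI_q(H^{-1/2})$. The case $q=0$ is trivial.
\end{proof}

\subsection{Exclusion of fast decay}

We adapt the weighted estimates used to exclude positive eigenvalues of Schr\"odinger operators; see \cite{Kato} and \cite[Section~14.7]{Hormander}. Throughout, $r=|x|$.

\begin{lemma}\label{la:weighted}
Let $m\ge0$, $c\in\{1/2,5/2\}$, $0<\delta\le1$, and
\[
\omega(r)=r^c\Big(\frac r{1+\delta r}\Big)^m .
\]
There are $R_m,C_m>0$, independent of $\delta$, such that
\[
\int\frac\omega r|\phi|^2\dif x\le C_m\int\omega r\,|(\Delta+1)\phi|^2\dif x
\]
for every smooth $\phi$ that vanishes on $B_{R_m}$ and satisfies $\int r^{c-1}(|\phi|^2+|\nabla\phi|^2)\dif x<\infty$.
\end{lemma}

\begin{proof}
First let $\phi$ have compact support, and put $\beta=\omega'+\omega/(2r)$. Integration by parts gives
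\begin{multline*}
-\Re\int(\Delta+1)\phi\,\big(2\omega\,\partial_r\bar\phi+\beta\bar\phi\big)\dif x\\
=\int\Big(2\omega'-\frac\omega{2r}\Big)|\partial_r\phi|^2+\frac{3\omega}{2r^3}|\partial_\varphi\phi|^2+\Big(\frac\omega{2r}-\frac{\Delta\beta}2\Big)|\phi|^2\dif x .
\end{multline*}
Uniformly in $\delta$, we have $r\omega'\ge\omega/2$, $|\beta|\le C_m\omega/r$ and $|\Delta\beta|\le C_m\omega/r^3$. If $R_m$ is large, the right side is therefore at least $\frac14\int\frac\omega r(|\nabla\phi|^2+|\phi|^2)\dif x$. The Cauchy--Schwarz inequality on the left proves the estimate.

For general $\phi$, apply the estimate to $\chi_S\phi$. Since $\omega\le\delta^{-m}r^c$, the commutator contributes at most $C\delta^{-m}\int_{A_S}r^{c-1}(|\phi|^2+|\nabla\phi|^2)\dif x$. This tends to zero as $S\to\infty$.
\end{proof}

For the next statement, set $A_R^*=\{R/4<|x|<8R\}$ and
\[
Y_R=\norm{v}_{L^2(A_R^*)}+R\norm{h}_{L^2(A_R^*)}.
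\]

\begin{proposition}\label{prop:kato}
Let $\n\in\cX$ be a critical point of $\cF_2$ such that
\begin{equation}\label{eq:small}
\norm{\lambda v}_{L^2(A_R)}\le o(R^{-2})\,Y_R\qquad\text{as }R\to\infty .
\end{equation}
Then $\n\equiv\ein_3$.
\end{proposition}

\begin{proof}
We first show that $v$ decays faster than any power. By Proposition~\ref{prop:upper}, $Y_R$ is bounded. Then \eqref{eq:small} and the interior estimate for $(\Delta+1)h=\lambda v$ give $\norm{h}_{H^1(A_R)}=O(1/R)$. Consequently,
\[
\int_{r>1}r^{-1/2}\big(|v|^2+|\nabla v|^2\big)+r^{3/2}\big(|h|^2+|\nabla h|^2\big)\dif x<\infty .
\]
Fix $m\ge0$ and a large $R\ge R_m$. Put $\phi=(1-\chi_R)v$ and $\psi=(\Delta+1)\phi$, and let $\omega$ be the weight of Lemma~\ref{la:weighted} with $c=1/2$. The quantity
\[
X_\delta=\int\frac\omega r|\phi|^2+\omega r|\psi|^2\dif x
\]
is finite. Applying the lemma to $\phi$ with weight $\omega$, and to $\psi$ with weight $r^2\omega$, we obtain
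\[
X_\delta\le C_m\int\omega r^3|(\Delta+1)\psi|^2\dif x .
\]
The disk $B_{8R}$ contributes at most a constant $C(m,R)$ independent of $\delta$. Outside it, $(\Delta+1)\psi=\lambda v$. For $S\ge8R$ we have $\phi=v$ and $\psi=h$ on $A_S^*$, and the values of $\omega$ on $A_S^*$ are comparable with constants depending only on $m$. Thus \eqref{eq:small} gives
\[
\int_{A_S}\omega r^3|\lambda v|^2\dif x\le o(1)\int_{A_S^*}\frac\omega r|\phi|^2+\omega r|\psi|^2\dif x ,
\]
where $o(1)\to0$ as $S\to\infty$, uniformly in $\delta$. Summing over $S=2^jR$, $j\ge3$, with $R$ large enough, yields $X_\delta\le\frac12X_\delta+C(m,R)$. We now let $\delta\downarrow0$. As $m$ is arbitrary, \eqref{eq:interior} shows that $\bu$ and all its derivatives decay faster than any power of $r$.

Next we use the Carleman inequality
\begin{equation}\label{eq:carleman}
4b\,\norm{r^b\phi}_{L^2}^2\le\norm{r^{b+1}(\Delta+1)\phi}_{L^2}^2\qquad(b>0)
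\end{equation}
for Schwartz functions vanishing near the origin; see \cite[Proposition~14.7.1]{Hormander}. To verify it, put $r=e^s$ and $\Theta=r^b\phi$. The right side equals
\[
\iint\big|(\partial_s^2+\partial_\varphi^2+b^2+e^{2s})\Theta-2b\,\partial_s\Theta\big|^2\dif s\dif\varphi ,
\]
and the cross term in this square integrates to the left side.

Choose $R$ so that $|\lambda|\le r^{-2}$ for $r\ge R$, and let $\phi=(1-\chi_R)v$. Two applications of \eqref{eq:carleman} give
\[
16b(b+1)\norm{r^b\phi}_{L^2}^2\le\norm{r^{b+2}(\Delta+1)^2\phi}_{L^2}^2\le\norm{r^b\phi}_{L^2}^2+C(2R)^{2b},
\]
with $C$ independent of $b$. Letting $b\to\infty$ shows that $v=0$ outside $B_{2R}$. By analyticity, $\n\equiv\ein_3$.
\end{proof}

\subsection{Tails and equivariant solutions}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\emph{Part (i).} Proposition~\ref{prop:upper} and \eqref{eq:annulus} give
\[
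\int_{A_R}|\bu|^2\dif x\le C,\qquad \int_{A_R}|\bu|^4\dif x\le CR^{-2}.
\]
By H\"older's inequality, $\int_{A_R}|\bu|^p\dif x\le CR^{2-p}$ for $2<p\le4$. Since $\bu$ is bounded, $\bu\in L^p$ for all $p>2$. The same holds for all derivatives by \eqref{eq:interior}.

\emph{Part (ii).} If $|\bu|=o(1/r)$, then $\lambda=o(r^{-2})$ by \eqref{eq:interior}. Hence \eqref{eq:small} holds and $\n$ is constant, a contradiction.

Suppose instead that $\norm{\bu}_{L^2(A_R)}^2=o(R^{-1/2})$. By \eqref{eq:interior}, the same bound holds for $\nabla\bu$. Proposition~\ref{prop:upper} then gives $Y_R=o(R^{-1/4})$. We use the Stein--Tomas theorem \cite[Chapter~IX]{Stein}, which states that $\norm{\widehat{F\dif\varphi}}_{L^6(\R^2)}\le C\norm{F}_{L^2(\mathbb S^1)}$ for functions $F$ on the unit circle. It implies
\begin{equation}\label{eq:ST}
\norm{\phi}_{L^6}\le C\big(R^{-1/2}\norm{\phi}_{L^2}+R^{1/2}\norm{(\Delta+1)\phi}_{L^2}\big)\qquad(R\ge1).
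\end{equation}
Indeed, for frequencies $1/2<|\xi|<2$, apply the theorem on each circle $|\xi|=\rho$. Then use the Cauchy--Schwarz inequality in $\rho$, together with
\[
\int_{1/2}^2\frac{\mathrm d\rho}{R^{-1}+R(1-\rho^2)^2}\le C .
\]
For the remaining frequencies, use the Sobolev inequality.

Take $\phi=(\chi_{3R}-\chi_{R/3})v$. By \eqref{eq:interior}, $\norm{(\Delta+1)\phi}_{L^2}\le CY_R/R$. The same estimates give $|\lambda v|^2(x)\le C\int_{B_2(x)}|v|^6\dif y$ for large $|x|$. Therefore \eqref{eq:ST} yields
\[
\norm{\lambda v}_{L^2(A_R)}\le C\norm{\phi}_{L^6}^3\le CR^{-3/2}Y_R^3=o(R^{-2})\,Y_R .
\]
Proposition~\ref{prop:kato} again gives a contradiction.

\emph{Part (iii).} Let $v=V(r)e^{i\ell\varphi}$ and $y=\sqrt r\,V$. Then
\[
y''+y=\sqrt r\,e^{-i\ell\varphi}h+(\ell^2-\tfrac14)r^{-2}y .
\]
The function $\mathcal E=(|y|^2+|y'|^2)^{1/2}$ satisfies $|\mathcal E'|\le|y''+y|$. On $[R,2R]$ we bound $\mathcal E$ by its mean plus its total variation. The Cauchy--Schwarz inequality then gives
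\[
\sup_{A_R}|x|\,|v(x)|\le C\big(\norm{v}_{H^1(A_R)}+R\,T(R)^{1/2}\big).
\]
The right side is bounded by Proposition~\ref{prop:upper}. Since $|\bu|\le2|v|$ for large $|x|$, we obtain $|\bu|\le C/|x|$. If $\n\in\cA$, the same proposition with $s=0$ shows that the right side tends to zero. This contradicts (ii).

\emph{The equivariant problem.} Let $q\neq0$. Equivariant maps of degree $q$ have $\ell=-q$, and $\cA_q$ contains such maps. The two infima coincide by Lemma~\ref{la:truncate}.

Along an equivariant minimizing sequence, the sets $\Sigma_k=\{w_k\ge1\}$ are rotation invariant. By \eqref{eq:point}, their $8$-separated subsets have bounded cardinality, so all $\Sigma_k$ lie in one disk. By \eqref{eq:local}, a subsequence converges weakly in $H^2_{\rm loc}$ and locally uniformly. The limit is equivariant, has degree $q$ by \eqref{eq:degree}, and is a minimizer by lower semicontinuity.

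Every equivariant minimizer is a critical point, by the usual symmetric criticality argument. Indeed, the first variation is invariant under the circle action that defines equivariance. Its value on a tangent field $\bs Z$ therefore equals its value on the group average of $\bs Z$. This average generates an equivariant variation, so the value is zero. By (iii), no equivariant minimizer belongs to $\cA$.
\end{proof}

\end{document}
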